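\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal $H^s_x$ regularity for the stationary Boltzmann equation]
{Optimal $H^s_x$ regularity for the stationary Boltzmann equation with the incoming boundary condition}
\author{Claude}
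\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the stationary Boltzmann equation with angular cutoff and incoming boundary data. In an arbitrary bounded convex domain and for all potentials $-3 < \ga \leq 1$, solutions with Lipschitz data have $H^{1-}_x$ regularity. This holds for the solution near the Maxwellian and, without any smallness assumption, for every nonnegative solution with a Gaussian upper bound. The $L^2$ modulus of continuity is $O(|h| |\log |h||^{1/2})$, and this rate is attained. The endpoint $H^1_x$ is reached for all Lipschitz data if and only if an explicit integral of the chord lengths of the domain is finite, and a similar criterion holds for $W^{1,p}_x$. In every nonconvex Lipschitz domain, the critical exponent drops from $1$ to exactly $1/2$. The proofs compare a solution with its translates and reduce its regularity to that of the backward exit time.
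\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sec:intro}

This article concerns the spatial regularity of solutions to the boundary value problem
\begin{equation} \label{BVP}
\begin{cases}
v \cdot \nabla_x F = Q(F, F) &\mbox{ in } \Om \times \R^3,\\
F = F_0 &\mbox{ on } \Gamma^-.
\end{cases}
\end{equation}
Throughout, $\Om \subset \R^3$ is a bounded Lipschitz domain: it is open, connected, and near each boundary point it is the region below a Lipschitz graph. We are mainly interested in bounded convex domains, all of which are Lipschitz. The collision operator is
\[
Q(F, G) := \int_{\R^3} \int_{S^2_+} [F(v') G(v_*') - F(v) G(v_*)] |v - v_*|^\ga b(\cos \theta)\,d\omega dv_*,
\]
where $\theta$ is the angle between $\omega$ and $v_* - v$, $S^2_+$ is the hemisphere $\theta < \pi/2$, and
\[
v' := v + ((v_* - v) \cdot \omega) \omega, \quad v_*' := v_* - ((v_* - v) \cdot \omega) \omega.
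\]
We impose Grad's cutoff condition $0 < b(\cos \theta) \leq C \cos \theta$. The incoming boundary is
\[
\Gamma^- := \{ (z, v) \in \p \Om \times \R^3 \mid z + tv \in \Om \mbox{ for all small } t > 0 \}.
\]
For a convex $C^1$ domain this is the usual set $\{ n(z) \cdot v < 0 \}$, where $n(z)$ is the outward unit normal.

With $M(v) := \pi^{-3/2} e^{-|v|^2}$, we write $F = M + M^{1/2} f$ and $F_0 = M + M^{1/2} f_0$, whether or not $f$ is small. Then \eqref{BVP} becomes
\begin{equation} \label{BVP_red}
\begin{cases}
v \cdot \nabla_x f = Lf + \Gamma(f, f) &\mbox{ in } \Om \times \R^3,\\
f = f_0 &\mbox{ on } \Gamma^-,
\end{cases}
\end{equation}
with
\[
Lf := M^{-\frac12} \big(Q(M, M^{\frac12} f) + Q(M^{\frac12} f, M)\big), \quad \Gamma(f, f) := M^{-\frac12} Q(M^{\frac12} f, M^{\frac12} f).
\]

Most regularity results for stationary solutions assume that $\p \Om$ has positive Gaussian curvature. For diffuse reflection, see I.~Chen, Hsia and Kawagoe \cite{CHK} and H.~Chen and Kim \cite{ChenKim, ChenKimGra}. For small incoming data, $W^{1,p}$ solutions with $p < 3$ were constructed in \cite{CHKFred} when $0 \leq \ga \leq 1$. When $-3 < \ga < 0$, Wu and Wang \cite{WW} obtained interior H\"older continuity of order less than $\min \{1, 3 + \ga\}$. For the linearized equation with $0 \leq \ga \leq 1$, $H^{1-}_x$ regularity was proved in \cite{CCHS} by velocity averaging. Without the curvature condition, I.~Chen, Hsia, Kawagoe and Su \cite{CHKS1} proved $W^{1,p}$ regularity with $p < 2$ for the linearized equation with $0 \leq \ga \leq 1$ in small convex domains. They also gave linear hard sphere counterexamples, for $p = 2$ with a flat piece of boundary and for $p = 3$ in a ball. In nonconvex domains, time dependent solutions can be discontinuous \cite{Kim}, and their $BV$ regularity under diffuse reflection was shown in \cite{GKTT}.

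The work closest to ours is that of Kawagoe \cite{Kaw}. For a convex $C^1$ domain and data which are small in a H\"older norm of order $s_1 \leq 1$, he solved \eqref{BVP_red} in the space $X^s_{\al, \be, \ga}$ defined below, in the range
\begin{equation} \label{old_range}
s < s_1 \quad (-2 \leq \ga \leq 1), \qquad s < \min \left\{ s_1, \frac{4 + \ga}{2} \right\} \quad (-3 < \ga < -2).
\end{equation}
We show that the loss for very soft potentials does not occur, and that neither smallness nor smoothness of the boundary is needed for regularity. We also determine what happens at the endpoint and without convexity.

We first fix the notation. As in \cite{Kaw}, we always assume
\begin{equation} \label{parameters}
-3 < \ga \leq 1, \quad 0 \leq \al < \frac12, \quad \be > \frac{3 + \ga}{2}.
\end{equation}
Put $\br{v} := 1 + |v|$. For $1 \leq p \leq \infty$, $\mu \in \R$ and an open set $U \subset \R^3$, let
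\[
\| f \|_{L^p_{\al, \mu}(U \times \R^3)} := \| e^{\al |v|^2} \br{v}^\mu f \|_{L^p(U \times \R^3)}.
\]
For a Borel function $f_0$ on $\Gamma^-$ and $0 < s \leq 1$, let
\begin{align*}
\| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)} &:= \sup_{(z, v) \in \Gamma^-} |f_0(z, v)| e^{\al |v|^2} \br{v}^\be,\\
\| f_0 \|_{\cB^s_{\al, \be}(\Gamma^-)} &:= \| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)} + \sup_{\substack{(z_1, v), (z_2, v) \in \Gamma^- \\ z_1 \neq z_2}} \frac{|f_0(z_1, v) - f_0(z_2, v)|}{|z_1 - z_2|^s} e^{\al |v|^2} \br{v}^\be.
\end{align*}
For $h \in \R^3$, we write
\[
\Om_h := \Om \cap (\Om - h), \quad \Delta_h f(x, v) := f(x + h, v) - f(x, v) \quad (x \in \Om_h).
\]
For $0 < s < 1$, the space $X^s_{\al, \be, \ga} := L^\infty_{\al, \be}(\Om \times \R^3) \cap L^2_{\al, \ga/2}(\R^3; H^s(\Om))$ is normed by
\begin{equation} \label{def:X}
\| f \|_{X^s_{\al, \be, \ga}} := \| f \|_{L^\infty_{\al, \be}(\Om \times \R^3)} + \left( \int_{\R^3} \| \Delta_h f \|_{L^2_{\al, \ga/2}(\Om_h \times \R^3)}^2 \frac{dh}{|h|^{3 + 2s}} \right)^{\frac12}.
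\end{equation}
The last term is the weighted Slobodeckij seminorm. Since $L^\infty_{\al, \be} \subset L^2_{\al, \ga/2}$ by \eqref{parameters}, this norm is equivalent to the one in \cite{Kaw}. Finally, for $v \neq 0$, let
\[
\tau_\pm(x, v) := \inf \{ t > 0 \mid x \pm tv \notin \Om \}, \quad q(x, v) := x - \tau_-(x, v) v.
\]
By a \emph{solution} to \eqref{BVP_red} we mean a function $f \in L^\infty_{\al, \be}(\Om \times \R^3)$ such that
\begin{equation} \label{IE}
F(x, v) = F_0(q(x, v), v) + \int_0^{\tau_-(x, v)} Q(F, F)(x - tv, v)\,dt
\end{equation}
for a.e.~$(x, v)$. An integrating factor turns \eqref{IE} into the integral equation used in \cite{Kaw}.

Our main theorem is the following.

\begin{theorem} \label{thm:main}
Let $\Om$ be a bounded convex domain, assume \eqref{parameters}, and let $f_0 \in \cB^{s_1}_{\al, \be}(\Gamma^-)$ with $0 < s_1 \leq 1$.
\begin{enumerate}
\item There are $\delta_0, \delta_1 > 0$, independent of $s_1$ and $f_0$, such that if $\| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)} < \delta_0$, then \eqref{BVP_red} has exactly one solution with $\| f \|_{L^\infty_{\al, \be}(\Om \times \R^3)} \leq \delta_1$. For every $0 < s < s_1$ it satisfies
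\[
\| f \|_{X^s_{\al, \be, \ga}} \leq C_{s, s_1} \| f_0 \|_{\cB^{s_1}_{\al, \be}(\Gamma^-)}.
\]
\item Every solution with $F \geq 0$ belongs to $X^s_{\al, \be, \ga}$ for all $0 < s < s_1$, however large $f$ and $f_0$ are.
\item In both cases there is a constant $C$, depending on $f$, such that for all $h \neq 0$
\[
\| \Delta_h f \|_{L^2_{\al, \ga/2}(\Om_h \times \R^3)} \leq
\begin{cases}
C |h|^{s_1}, &0 < s_1 < 1,\\
C |h| \sqrt{\log (2 + |h|^{-1})}, &s_1 = 1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

We call the solution in (1) the \emph{small solution}. It exists in every bounded Lipschitz domain (Lemma \ref{lem:existence}). A solution is called \emph{admissible} if it is the small solution or if $F \geq 0$. The next theorem treats other integrability exponents and nonconvex domains.

\begin{theorem} \label{thm:Lp}
Let $1 < p < \infty$ and $\mu < \be - 3/p$. Let $f$ be an admissible solution with $f_0 \in \cB^{s_1}_{\al, \be}(\Gamma^-)$, $0 < s_1 \leq 1$. The following estimates hold with $C$ independent of $h$.
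\begin{enumerate}
\item If $\Om$ is convex, then
\[
\| \Delta_h f \|_{L^p_{\al, \mu}(\Om_h \times \R^3)} \leq
\begin{cases}
C |h|^{\min \{ s_1, 2/p \}}, &p s_1 \neq 2,\\
C |h|^{2/p} (\log (2 + |h|^{-1}))^{1/p}, &p s_1 = 2.
\end{cases}
\]
\item In any bounded Lipschitz domain, $\| \Delta_h f \|_{L^p_{\al, \mu}(\Om_h \times \R^3)} \leq C |h|^{\min \{ s_1, 1/p \}}$. In particular, $f \in X^s_{\al, \be, \ga}$ for $0 < s < \min \{ s_1, 1/2 \}$.
\end{enumerate}
\end{theorem}

Whether the solution has a full derivative is decided by the quantity
\[
\cG_p(\Om) := \int_{\p \Om} \int_{\{ \omega \in S^2 \mid n(z) \cdot \omega < 0 \}} \frac{\tau_+(z, \omega)}{|n(z) \cdot \omega|^{p - 1}}\,d\omega d\sigma_z.
\]
Here $d\sigma_z$ is the surface measure, and $\tau_+(z, \omega)$ is the length of the chord issuing from $z$ in the direction $\omega$.

\begin{theorem} \label{thm:endpoint}
Let $\Om$ be a bounded convex domain, $1 < p < \infty$ and $\mu < \be - 3/p$.
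\begin{enumerate}
\item If $\cG_p(\Om) < \infty$, then $\nabla_x f \in L^p_{\al, \mu}(\Om \times \R^3)$ for every admissible solution with $f_0 \in \cB^1_{\al, \be}(\Gamma^-)$.
\item If $\cG_p(\Om) = \infty$, then there are arbitrarily small data $0 \leq f_0 = f_0(v) \in C_c^\infty(\R^3)$ whose small solution satisfies $\nabla_x f \notin L^p_{\al, \mu}(\Om \times \R^3)$.
\end{enumerate}
In particular, Theorem \ref{thm:main} gives $H^1_x$ solutions for all Lipschitz data if and only if $\cG_2(\Om) < \infty$.
\end{theorem}

The quantity $\cG_p(\Om)$ is always finite for $p < 2$ and never finite for $p \geq 3$. It is finite for all $p < 3$ if the Gaussian curvature is positive. Strict convexity is neither necessary nor sufficient for $\cG_2(\Om) < \infty$; see Proposition \ref{prop:G} and Remark \ref{rem:examples}. Our last theorem shows that the range of $s$, the logarithm and the convexity assumption in Theorem \ref{thm:main} are all optimal, for every cross section considered here.

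\begin{theorem} \label{thm:optimal}
In each of the following cases, there are arbitrarily small data $f_0 \geq 0$ of the indicated class whose small solution has the stated property.
\begin{enumerate}
\item If $\Om$ is convex and $0 < s_1 < 1$: $f_0 \in \cB^{s_1}_{\al, \be}(\Gamma^-)$ and $f \notin X^{s_1}_{\al, \be, \ga}$.
\item If $\Om$ is convex and $\p \Om$ contains a planar disc: $f_0 = f_0(v) \in C_c^\infty(\R^3)$ and, for $\mu < \be - 3/p$ and all small $h$ normal to the disc,
\[
\| \Delta_h f \|_{L^p_{\al, \mu}(\Om_h \times \R^3)} \geq
\begin{cases}
c |h| \sqrt{\log (2 + |h|^{-1})}, &p = 2,\\
c |h|^{2/p}, &2 < p < \infty.
\end{cases}
\]
\item If $\Om$ is any nonconvex bounded Lipschitz domain: $f_0 = f_0(v) \in C_c^\infty(\R^3)$ and $f \notin X^{1/2}_{\al, \be, \ga}$.
\end{enumerate}
\end{theorem}

Three limitations should be stated. We do not prove existence for large data; Theorem \ref{thm:main} (2) applies to any nonnegative solution that exists. For large solutions, the constants come from a compactness argument and are not explicit. Also, unlike \cite{CHKFred, CHKS1, WW}, we neither assume nor prove regularity in $v$.

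Let us outline the proof. The exponent $(4 + \ga)/2$ in \eqref{old_range} is the sum of the $1/2$ derivative allowed by extension by zero and the $(3 + \ga)/2$ derivatives gained by velocity averaging. We do not gain derivatives by averaging. Instead we use translation invariance, as in Nirenberg's method of difference quotients \cite{Nir}: the function $\Delta_h f$ solves a linear problem on $\Om_h$, and its incoming values are controlled by $\Delta_h \tau_-$. The relevant geometric quantity is therefore
\[
D_r(h) := \int_{S^2} \int_{\Om_h} |\Delta_h \tau_-(x, \omega)|^r\,dx d\omega, \quad r > 0.
\]

There are five steps. The first is the construction of the small solution. Under additional assumptions on $\Om$ or on the weights, this is known \cite{CHKFred, Kaw, WW}.

\begin{lemma} \label{lem:existence}
There are $\delta_0, \delta_1, C_1 > 0$ such that if $\| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)} < \delta_0$, then \eqref{BVP_red} has exactly one solution with $\| f \|_{L^\infty_{\al, \be}(\Om \times \R^3)} \leq \delta_1$. It satisfies $\| f \|_{L^\infty_{\al, \be}(\Om \times \R^3)} \leq C_1 \| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)}$ and $\nu_F \geq \nu_M/2$. If $F_0 \geq 0$, then $F \geq 0$.
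\end{lemma}

Here $\nu_F$ is the collision frequency of $F$, namely
\[
\nu_F(x, v) := B_0 \int_{\R^3} |v - u|^\ga F(x, u)\,du, \quad B_0 := \int_{S^2_+} b(\cos \theta)\,d\omega.
\]
The second step excludes vacuum for large solutions.

\begin{lemma} \label{lem:vacuum}
If $f$ is a solution with $F \geq 0$ and $F \not\equiv 0$, then there is $c_0 > 0$ such that $\nu_F(x, v) \geq c_0$ for a.e.~$x \in \Om$ and all $|v| \leq 1$.
\end{lemma}

The third step, which is the main one, bounds differences of $f$ by those of $\tau_-$.

\begin{lemma} \label{lem:upper}
Let $1 < p < \infty$, $\mu < \be - 3/p$, $0 < \sigma \leq s_1 \leq 1$ and $p \sigma < 3$. For each admissible solution with $f_0 \in \cB^{s_1}_{\al, \be}(\Gamma^-)$, there is $C_2 > 0$ such that
\[
\| \Delta_h f \|_{L^p_{\al, \mu}(\Om_h \times \R^3)} \leq C_2 \left( |h|^\sigma + D_{p \sigma}(h)^{1/p} \right)
\]
for all $h$. If $f$ is the small solution and $\| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)}$ is below a threshold, which depends on $p$ and $\mu$ but not on $\sigma$ or $s_1$, then we may take $C_2 = C \| f_0 \|_{\cB^{s_1}_{\al, \be}(\Gamma^-)}$ with $C$ independent of $f_0$.
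\end{lemma}

The fourth step is purely geometric.

\begin{lemma} \label{lem:geometry}
In any bounded Lipschitz domain, $D_r(h) \leq C |h|^r$ for $0 < r \leq 1$. If $\Om$ is convex, then
\[
D_r(h) \leq
\begin{cases}
C |h|^r, &0 < r < 2,\\
C |h|^2 \log (2 + |h|^{-1}), &r = 2,\\
C |h|^2, &r > 2.
\end{cases}
\]
\end{lemma}

Theorem \ref{thm:Lp} follows from Lemmas \ref{lem:upper} and \ref{lem:geometry}. We take $\sigma = \min \{ s_1, 5/(2p) \}$ in (1) and $\sigma = \min \{ s_1, 1/p \}$ in (2), and note that $\Om_h$ is empty for $|h| \geq \diam \Om$. By \eqref{parameters}, the choice $p = 2$, $\mu = \ga/2$ is allowed, and it gives Theorem \ref{thm:main} (3). We decrease $\delta_0$ to the corresponding threshold in Lemma \ref{lem:upper}. Then Lemma \ref{lem:existence} and integration in $h$ in \eqref{def:X} give Theorem \ref{thm:main} (1) and (2).

The last step is a converse of Lemma \ref{lem:upper}, valid in every domain. It is the key to Theorems \ref{thm:endpoint} and \ref{thm:optimal}.

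\begin{lemma} \label{lem:lower}
There is $0 \leq \varphi \in C_c^\infty(\R^3)$ such that, for all sufficiently small $\delta > 0$, the small solution with $f_0(z, v) = \delta \varphi(v)$ satisfies
\[
\| \Delta_h f \|_{L^p_{\al, \mu}(\Om_h \times \R^3)} \geq c_{p, \mu}\, \delta\, D_p(h)^{1/p}
\]
for all $1 < p < \infty$, $\mu < \be - 3/p$ and $h \in \R^3$, where $c_{p, \mu} > 0$.
\end{lemma}

The article is arranged as follows. Section \ref{sec:pre} collects estimates for the collision and transport operators. Section \ref{sec:compact} contains the compactness argument behind both existence and regularity. Lemmas \ref{lem:existence}, \ref{lem:vacuum}, \ref{lem:upper} and \ref{lem:geometry} are proved in Sections \ref{sec:existence}, \ref{sec:vacuum}, \ref{sec:regularity} and \ref{sec:geometry}, respectively. Section \ref{sec:optimal} proves Lemma \ref{lem:lower} and Theorems \ref{thm:endpoint} and \ref{thm:optimal}.

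\section{Preliminaries} \label{sec:pre}

We write $d := \diam \Om$. The letters $C$ and $c$ denote positive constants which may change from line to line. Set $a := \al + 1/2 < 1$ and
\[
W(v) := \pi^{-\frac34} e^{-a |v|^2} \br{v}^{-\be}, \quad g := e^{\al |v|^2} \br{v}^\be f, \quad g_0 := e^{\al |v|^2} \br{v}^\be f_0.
\]
Then $F = M + Wg$ and $M \leq CW$. For a fixed $\kappa > 3$, we let
\[
\cL^p := L^p(\Om \times \R^3; \br{v}^{-\kappa}\,dxdv)
\]
and denote its norm by $\| \cdot \|_p$. The underlying measure is finite. Given $p < \infty$ and $\mu < \be - 3/p$, we choose $\kappa = p(\be - \mu)$, so that
\[
\| f \|_{L^p_{\al, \mu}(\Om \times \R^3)} = \| g \|_p, \quad \| f \|_{L^\infty_{\al, \be}(\Om \times \R^3)} = \| g \|_\infty.
\]
Functions on $\Om_h \times \R^3$ are extended by zero. When we restrict a solution to characteristic lines, we use the representative given by the right hand side of \eqref{IE}. It is Lipschitz continuous along almost every characteristic segment.

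\subsection{Estimates for the collision kernel}

We have $Q(F, G) = Q^+(F, G) - F \nu_G$, where $Q^+$ is the gain term. We shall often use the elementary estimate
\begin{equation} \label{convolution}
C^{-1} \br{v}^r \leq \int_{\R^3} |v - u|^r e^{-c |u|^2}\,du \leq C \br{v}^r \quad (r > -3,\ c > 0).
\end{equation}
In particular, $\nu_M$ is comparable to $\br{v}^\ga$.

We recall Carleman's representation \cite{Car}. The vectors $\xi := v' - v$ and $\zeta := v_*' - v$ are orthogonal, $v_* = v + \xi + \zeta$, and $|\xi| = |v - v_*| \cos \theta$. Polar coordinates for $\xi$ give $d\omega dv_* = |\xi|^{-2}\,d\zeta d\xi$ with $\xi \in \R^3$ and $\zeta \in \xi^\perp$. On the set $\{ \xi \cdot \zeta = 0 \}$, consider the measure $d\lambda := \delta(\xi \cdot \zeta)\,d\xi d\zeta$. By the coarea formula,
\[
d\lambda = |\xi|^{-1}\,d\zeta d\xi \quad (\xi \in \R^3,\ \zeta \in \xi^\perp), \qquad d\lambda = |\zeta|^{-1}\,d\xi d\zeta \quad (\zeta \in \R^3,\ \xi \in \zeta^\perp).
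\]
Therefore
\begin{equation} \label{Carleman}
Q^+(F, G)(v) = \int F(v + \xi) G(v + \zeta) \tilde{b}(\xi, \zeta)\,d\lambda, \quad 0 < \tilde{b}(\xi, \zeta) \leq C |\xi + \zeta|^{\ga - 1},
\end{equation}
where $\tilde{b} := |\xi + \zeta|^\ga b(\cos \theta)/|\xi|$. If $Z \subset \R^3$ is a Lebesgue null set, then $\{ \xi \in Z \}$ and $\{ \zeta \in Z \}$ are $\lambda$-null.

Define $\bar{k} := \bar{k}_1 + \bar{k}_2$ by
\begin{align*}
\bar{k}_1(v, u) &:= \frac{W(u)}{W(v) |u - v|} \int_{(u - v)^\perp} W(v + \zeta) \left( |u - v|^2 + |\zeta|^2 \right)^{\frac{\ga - 1}{2}}\,d\zeta,\\
\bar{k}_2(v, u) &:= |v - u|^\ga W(u),
\end{align*}
and let $\bar{K} \phi(v) := \int \bar{k}(v, u) \phi(u)\,du$. If $|H| \leq AW$, then by \eqref{Carleman} each of the maps
\begin{equation} \label{three_maps}
\phi \mapsto W^{-1} Q^+(H, W \phi), \quad \phi \mapsto W^{-1} Q^+(W \phi, H), \quad \phi \mapsto W^{-1} H \nu_{W \phi}
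\end{equation}
is an integral operator whose kernel is bounded in absolute value by $CA \bar{k}$. Let $\chi_R(v, u)$ be the characteristic function of the set $\{ |u| \leq R,\ \bar{k}(v, u) \leq R \br{v} \}$.

\begin{proposition} \label{prop:kernel}
For any $a > 0$, $\be > 0$, $-3 < \ga \leq 1$ and $\kappa > 3$, we have
\begin{align}
&\int_{\R^3} \bar{k}(v, u)\,du \leq C \br{v}^\ga, \label{k:row}\\
&\int_{\R^3} \bar{k}(v, u) \br{v}^{-1 - \kappa}\,dv \leq C \br{u}^{-\kappa}, \label{k:column}\\
&\epsilon_R := \sup_{v \in \R^3} \br{v}^{-1} \int_{\R^3} \bar{k}(v, u) (1 - \chi_R(v, u))\,du \to 0 \quad \mbox{as } R \to \infty. \label{k:tail}
\end{align}
\end{proposition}

\begin{proof}
Conservation of energy gives
\[
\frac{W(v') W(v_*')}{W(v)} = \pi^{-\frac34} e^{-a |v_*|^2} \Theta^\be, \quad \Theta := \frac{\br{v}}{\br{v'} \br{v_*'}},
\]
and also $|v| \leq |v'| + |v_*'|$. Hence $\Theta \leq \min \{ 1, \br{v'}^{-1} + \br{v_*'}^{-1} \}$. Moreover, $|\zeta| = |v_* - v'| \leq \br{v_*} \br{v'}$, and likewise $|\xi| \leq \br{v_*} \br{v_*'}$. Fix $0 < \be_0 < \min \{ \be, 1, 3 + \ga \}$. Then
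\[
\Theta^\be \leq \Theta^{\be_0} \leq \br{v_*}^{\be_0} |v - v_*|^{-\be_0} \left( (\cos \theta)^{-\be_0} + (\sin \theta)^{-\be_0} \right).
\]
Returning to the variables $(v_*, \omega)$ and using \eqref{convolution}, we find
\begin{equation} \label{k1:row}
\int_{\R^3} \bar{k}_1(v, u)\,du \leq \int_{\R^3} \int_{S^2_+} e^{-a |v_*|^2} \Theta^\be |v - v_*|^\ga \cos \theta\,d\omega dv_* \leq C \br{v}^{\ga - \be_0}.
\end{equation}
Together with \eqref{convolution} for $\bar{k}_2$, this proves \eqref{k:row}.

For \eqref{k:column}, put $\ga_0 := (1 - \ga)/2 \in [0, 2)$. Since $\xi \perp \zeta$,
\begin{equation} \label{split}
|\xi + \zeta|^{\ga - 1} \leq |\xi|^{-\ga_0} |\zeta|^{-\ga_0}.
\end{equation}
We now fix $u = v'$, so that $v = u - \xi$ and $v_* = u + \zeta$. From $|u| \leq |v| + |v_*|$ we get $\br{u} + |\xi| \leq 3 \br{v} \br{v_*}$. Using this, $\Theta \leq 1$ and the second expression for $d\lambda$, we obtain
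\begin{align*}
\int_{\R^3} \bar{k}_1(v, u) \br{v}^{-1 - \kappa}\,dv &\leq C \int_{\R^3} \frac{e^{-\frac{a}{2} |u + \zeta|^2}}{|\zeta|^{1 + \ga_0}} \int_{\zeta^\perp} \frac{d\xi}{(\br{u} + |\xi|)^{1 + \kappa} |\xi|^{\ga_0}}\,d\zeta\\
&\leq C \br{u}^{-1 - \ga_0} \br{u}^{1 - \kappa - \ga_0} \leq C \br{u}^{-\kappa}.
\end{align*}
For $\bar{k}_2$, we have
\begin{equation} \label{k2:pointwise}
\br{v}^{-1} \bar{k}_2(v, u) \leq W(u) \left( \br{u} + |v - u|^\ga \mathbf{1}_{\{ |v - u| \leq 1 \}} \right).
\end{equation}
As $\kappa > 3$, its contribution to \eqref{k:column} is at most $C \br{u} W(u) \leq C \br{u}^{-\kappa}$.

Finally, by \eqref{k:row}, the set $\{ u \mid \bar{k}(v, u) > R \br{v} \}$ has measure at most $C/R$. To prove \eqref{k:tail}, it is thus enough to show that the integrals of $\br{v}^{-1} \bar{k}(v, \cdot)$ over sets of small measure, and over $\{ |u| > R \}$ for large $R$, are small uniformly in $v$. For $\bar{k}_2$ this follows from \eqref{k2:pointwise}. For $\bar{k}_1$ and $|v| > \Lambda$, the whole integral is at most $C \Lambda^{-\be_0}$ by \eqref{k1:row}. For $|v| \leq \Lambda$, \eqref{split} gives
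\[
\bar{k}_1(v, u) \leq C_\Lambda W(u) |u - v|^{-1 - \ga_0},
\]
which suffices because $1 + \ga_0 < 3$.
\end{proof}

Let $\cN(g_1, g_2) := W^{-1} Q(W g_1, W g_2)$. By \eqref{three_maps}, \eqref{convolution} and \eqref{k:row},
\begin{equation} \label{bilinear}
\begin{aligned}
|\cN(g_1, g_2)| + |\cN(g_2, g_1)| &\leq C \| g_1 \|_\infty \left( \bar{K} |g_2| + \br{v}^\ga |g_2| \right)\\
&\leq C \br{v} \| g_1 \|_\infty \| g_2 \|_\infty.
\end{aligned}
\end{equation}

\subsection{Properties of $S_h$ and $K_h$}

We call a function $F$ on $\Om \times \R^3$ a \emph{background} if, for some $A, c_0 > 0$ and a.e.~$x$,
\begin{equation} \label{background}
|F| \leq AW, \qquad \nu_F \geq 0, \qquad \nu_F(x, v) \geq c_0 \ \mbox{ for } |v| \leq 1.
\end{equation}
The Maxwellian $M$ is an example. Given a background $F$, we put $F^h(x, v) := F(x + h, v)$ and
\[
\tau_h(x, v) := \min \{ \tau_-(x, v), \tau_-(x + h, v) \}, \quad E(x, v, t) := e^{-\int_0^t \nu_F(x - sv, v)\,ds}.
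\]
Thus $\tau_h$ is the backward exit time of $\Om_h$. For $x \in \Om_h$, we define
\begin{align*}
S_h \phi(x, v) &:= \int_0^{\tau_h(x, v)} E(x, v, t) \phi(x - tv, v)\,dt,\\
K_h \phi &:= W^{-1} \left( Q^+(F^h, W \phi) + Q^+(W \phi, F) - F^h \nu_{W \phi} \right).
\end{align*}
The operator $K_h$ acts on the velocity variable only, and its kernel satisfies $|k_h(x, v, u)| \leq CA \bar{k}(v, u)$. Let $K_h^R$ be the operator with kernel $k_h^R := k_h \chi_R$, and set
\[
T_h := S_h K_h, \quad T_h^R := S_h K_h^R.
\]

\begin{proposition} \label{prop:bounded}
Let $1 < p \leq \infty$. Then
\begin{equation} \label{est:SK}
\| S_h \phi \|_p \leq C \| \br{v}^{-1} \phi \|_p, \quad \| \br{v}^{-1} \bar{K} \phi \|_p \leq C \| \phi \|_p,
\end{equation}
and, in the operator norm of $\cL^p$,
\begin{equation} \label{est:T}
\| T_h \| + \| T_h^R \| \leq C, \quad \| T_h^2 - (T_h^R)^2 \| \leq C \epsilon_R^{1 - 1/p}.
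\end{equation}
The constants are independent of $h$ and $R$, and depend on $F$ only through $A$ and $c_0$.
\end{proposition}

\begin{proof}
We have $\tau_h \leq d/|v|$ and $E \leq 1$, and $E \leq e^{-c_0 t}$ if $|v| \leq 1$. For fixed $v$, Minkowski's inequality therefore bounds the norm of $S_h$ on $L^p(\Om)$ by $d/|v|$, and by $1/c_0$ if $|v| \leq 1$. This gives the first estimate.

Next, suppose that $0 \leq k \leq \bar{k}$ and $\int k(v, u)\,du \leq \epsilon \br{v}$. For $p < \infty$, H\"older's inequality gives
\[
\left( \br{v}^{-1} \int_{\R^3} k(v, u) |\phi(x, u)|\,du \right)^p \leq \epsilon^{p - 1} \br{v}^{-1} \int_{\R^3} \bar{k}(v, u) |\phi(x, u)|^p\,du.
\]
By \eqref{k:column}, the operator with kernel $\br{v}^{-1} k$ has norm at most $C \epsilon^{1 - 1/p}$ on $\cL^p$. This is also clear for $p = \infty$. The remaining estimates follow by taking $k = \bar{k}$ and $k = \bar{k} (1 - \chi_R)$.
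\end{proof}

\section{Compactness lemma} \label{sec:compact}

In this section we fix a background $F$. It need not be small or regular. The following computation is the double iteration of Vidav \cite{Vid}; see also \cite{Guo}.

In the integral defining $K_h^R S_h K_h^R \phi$, write the intermediate velocity as $\rho \omega$, with $0 < \rho \leq R$ and $\omega \in S^2$, and put $y = x - t \rho \omega$. Then $\rho^2\,d\rho d\omega dt = |x - y|^{-2} \rho\,d\rho dy$. Also, $t < \tau_h(x, \rho \omega)$ if and only if the closed segment $[x, y]$ lies in $\Om_h$. Hence
\[
K_h^R S_h K_h^R \phi(x, v) = \int_\Om \int_{\R^3} \Pi_h(x, v, y, u) \phi(y, u)\,du dy,
\]
where, with $\omega = (x - y)/|x - y|$,
\[
\Pi_h := \frac{\mathbf{1}_{\{ [x, y] \subset \Om_h \}}}{|x - y|^2} \int_0^R k_h^R(x, v, \rho \omega)\, E \Big( x, \rho \omega, \frac{|x - y|}{\rho} \Big)\, k_h^R(y, \rho \omega, u)\, \rho\,d\rho.
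\]
By the definition of $\chi_R$,
\begin{equation} \label{est:Pi}
\br{v}^{-1} |\Pi_h(x, v, y, u)| \leq C_R |x - y|^{-2} \mathbf{1}_{\{ |u| \leq R \}}.
\end{equation}
Since $|x|^{-2}$ is locally in $L^{4/3}$, it follows from \eqref{est:SK} that
\begin{equation} \label{L4Linfty}
\| (T_h^R)^2 \phi \|_\infty \leq C_R \| \phi \|_4.
\end{equation}

\begin{lemma} \label{lem:compact}
Let $1 < p < \infty$. If $h_n \to 0$ and $\phi_n \rightharpoonup 0$ weakly in $\cL^p$, then $\| T_{h_n}^2 \phi_n \|_p \to 0$. In particular, $T_0^2$ is compact on $\cL^p$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bounded} and \eqref{k:tail}, it suffices to prove that, for fixed $R$,
\begin{equation} \label{goal}
\| \br{v}^{-1} K_{h_n}^R S_{h_n} K_{h_n}^R \phi_n \|_p \to 0.
\end{equation}
We may pass to subsequences. By continuity of translations in $L^1$, we may thus assume that $F^{h_n} \to F$ a.e.~in $\Om \times \R^3$.

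For a.e.~$x$, we then have $F^{h_n}(x, \cdot) \to F(x, \cdot)$ outside a null set. For such $x$, every $v$ and a.e.~$u$, this null set meets the plane $v + (u - v)^\perp$ in a set of zero area. Dominated convergence in \eqref{Carleman} therefore gives $k_{h_n} \to k_0$ a.e.~in $(x, v, u)$. Polar coordinates for $x - y$ show that preimages of null sets under the maps
\[
(x, v, y, u, \rho) \mapsto (x, v, \rho \omega), \quad (x, v, y, u, \rho) \mapsto (y, \rho \omega, u)
\]
are null. Moreover, a closed segment lying in $\Om$ lies in $\Om_{h_n}$ for all large $n$, and $E$ does not depend on $h$. Another application of dominated convergence gives $\Pi_{h_n} \to \Pi_0$ a.e.

Let $\eta > 0$. By \eqref{est:Pi} and Young's inequality, the region $|x - y| \leq \eta$ contributes at most $C_R \eta \| \phi_n \|_p$ to \eqref{goal}. For a.e.~$(x, v)$, the functions
\[
(y, u) \mapsto \br{v}^{-1} \Pi_{h_n}(x, v, y, u) \mathbf{1}_{\{ |x - y| > \eta \}}
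\]
are uniformly bounded, are supported in a fixed bounded set, and converge a.e. Hence they converge in $L^{p/(p-1)}$, and their integrals against $\phi_n$ tend to zero. These integrals are bounded uniformly in $(x, v)$ and $n$. Since the measure of $\cL^p$ is finite, they tend to zero in $\cL^p$. Letting $\eta \to 0$ proves \eqref{goal}. The last assertion is the case $h_n = 0$, as $\cL^p$ is reflexive.
\end{proof}

For a large background, we do not know whether $I - T_0$ is injective. The next estimate does not need this, because it concerns only finite differences.

\begin{proposition} \label{prop:key}
Let $1 < p < \infty$. There is a constant $C$, depending on the background, such that
\[
\| \Delta_h \Phi \|_p \leq C \left( \| (I - T_h) \Delta_h \Phi \|_p + |h| \| \Phi \|_\infty \right)
\]
for all $h \in \R^3$ and $\Phi \in \cL^\infty$.
\end{proposition}

\begin{proof}
Otherwise there are $h_n$ and $\Phi_n$ such that $\phi_n := \Delta_{h_n} \Phi_n$ satisfies
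\[
\| \phi_n \|_p = 1, \quad \| (I - T_{h_n}) \phi_n \|_p \to 0, \quad |h_n| \| \Phi_n \|_\infty \to 0.
\]
Since $1 = \| \phi_n \|_p \leq C \| \Phi_n \|_\infty$, we have $h_n \to 0$. For $\psi \in C_c^\infty(\Om \times \R^3)$ and large $n$,
\[
\left| \iint \phi_n \psi\,dxdv \right| = \left| \iint \Phi_n(x, v) \big( \psi(x - h_n, v) - \psi(x, v) \big)\,dxdv \right| \leq C_\psi |h_n| \| \Phi_n \|_\infty.
\]
Hence $\phi_n \rightharpoonup 0$ in $\cL^p$. By \eqref{est:T} and Lemma \ref{lem:compact},
\[
\phi_n = (I + T_{h_n})(I - T_{h_n}) \phi_n + T_{h_n}^2 \phi_n \to 0
\]
strongly, which contradicts $\| \phi_n \|_p = 1$.
\end{proof}

\section{$L^\infty$ well-posedness} \label{sec:existence}

We prove Lemma \ref{lem:existence} by the Fredholm alternative, as was done for convex domains in \cite{CHKFred, Kaw}. Let $S$, $K$ and $T$ be the operators $S_0$, $K_0$ and $T_0$ for the background $M$, and let
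\[
J g_0(x, v) := e^{-\nu_M(v) \tau_-(x, v)} g_0(q(x, v), v).
\]
Since $Q(M, M) = 0$, we have
\begin{equation} \label{def:Q}
\cQ := W^{-1} Q(F, F) = -\nu_M g + Kg + \cN(g, g),
\end{equation}
and \eqref{IE} is equivalent to
\begin{equation} \label{IE_g}
(I - T) g = J g_0 + S \cN(g, g).
\end{equation}

\begin{lemma} \label{lem:inverse}
The operator $I - T$ has a bounded inverse on $\cL^\infty$.
\end{lemma}

\begin{proof}
We begin with injectivity. Let $g = Tg \in \cL^\infty$ and $f = M^{-1/2} W g$. On almost every characteristic segment, $f$ starts from zero and $v \cdot \nabla_x (f^2/2) = f Lf$. By \eqref{k:row}, $|f Lf| + \nu_M f^2 \leq C \br{v}^{\ga - 2\be}$, which is integrable by \eqref{parameters}. Integration along the segments gives $\iint f Lf\,dxdv \geq 0$. On the other hand, put $\psi := M^{-1/2} f$ and $\Xi := \psi(v') + \psi(v_*') - \psi(v) - \psi(v_*)$. Then
\[
Lf = M^{\frac12}(v) \iint M(v_*)\, \Xi\, |v - v_*|^\ga b\,d\omega dv_*,
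\]
and the usual collision symmetries give
\[
\int_{\R^3} f Lf\,dv = -\frac14 \iiint M(v) M(v_*)\, \Xi^2\, |v - v_*|^\ga b\,d\omega dv_* dv.
\]
Hence $\Xi = 0$ a.e.~and $Lf = 0$. Thus $f$ is constant along characteristics, and so $f = 0$.

By \eqref{est:T}, we can fix $R$ so that $V := T^2 - (T_0^R)^2$ has norm at most $1/2$ on both $\cL^4$ and $\cL^\infty$. Suppose that $g \in \cL^4$ and $\phi := (I - T) g \in \cL^\infty$. Then, by \eqref{L4Linfty},
\[
(I - V) g = (I + T) \phi + (T_0^R)^2 g \in \cL^\infty.
\]
The Neumann series for $(I - V)^{-1}$ converges in both spaces, so $g \in \cL^\infty$. Taking $\phi = 0$, we see that $I - T$ is injective on $\cL^4$.

If a power of a bounded operator is compact, every nonzero point of its spectrum is an eigenvalue \cite[Section VII.4]{DS}. By Lemma \ref{lem:compact}, $I - T$ is therefore bijective on $\cL^4$. By the previous paragraph, it is also bijective on $\cL^\infty$, and the open mapping theorem applies.
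\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:existence}]
We have $\| J g_0 \|_\infty \leq \sup |g_0|$. Also, by \eqref{bilinear} and \eqref{est:SK}, $\| S \cN(g_1, g_2) \|_\infty \leq C \| g_1 \|_\infty \| g_2 \|_\infty$. Hence the map $\mathcal{T} g := (I - T)^{-1} (J g_0 + S \cN(g, g))$ satisfies
\begin{align*}
\| \mathcal{T} g \|_\infty &\leq C_0 \left( \sup |g_0| + \| g \|_\infty^2 \right),\\
\| \mathcal{T} g_1 - \mathcal{T} g_2 \|_\infty &\leq C_0 (\| g_1 \|_\infty + \| g_2 \|_\infty) \| g_1 - g_2 \|_\infty
\end{align*}
for some $C_0$. If $\delta_1 \leq 1/(4 C_0)$ and $\delta_0 \leq \delta_1/(2 C_0)$, it is a contraction of the ball $\| g \|_\infty \leq \delta_1$, and its fixed point satisfies $\| g \|_\infty \leq 2 C_0 \sup |g_0|$. By \eqref{convolution}, $|\nu_F - \nu_M| \leq C \delta_1 \br{v}^\ga \leq \nu_M/2$ if $\delta_1$ is small. Thus $F$ is a background, with constants $A$ and $c_0$ that stay fixed as $\delta_1$ decreases.

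Now let $F_0 \geq 0$, and write $F = F_+ - F_-$ with $F_\pm := \max \{ \pm F, 0 \}$. We have
\[
v \cdot \nabla_x F + \nu_F F = Q^+(F, F) \geq -Q^+(F_+, F_-) - Q^+(F_-, F_+) \geq -C W \bar{K}(F_-/W).
\]
Integration along characteristics and \eqref{est:SK} give
\[
\| F_-/W \|_\infty \leq C \| \br{v}^{-1} \bar{K}(F_-/W) \|_\infty.
\]
Choose $R$ with $C \epsilon_R \leq 1/2$, and then require $\delta_1 \leq \min_{|v| \leq R} M/W$. Then $F_- = 0$ for $|v| \leq R$, so the right hand side is at most $\frac12 \| F_-/W \|_\infty$. Hence $F_- = 0$.
\end{proof}

\section{Lower bound for the collision frequency} \label{sec:vacuum}

We prove Lemma \ref{lem:vacuum} by a qualitative form of Carleman's spreading of positivity \cite{Car}.

\begin{lemma} \label{lem:spreading}
Let $0 \leq H \leq AW$ be a function of $v$ which is not zero a.e. Suppose that $Q^+(H, H) = 0$ a.e.~on $\{ H = 0 \}$. Then $Q^+(H, H)$ is continuous and positive on $\R^3$.
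\end{lemma}

\begin{proof}
Let $H_e := H(\cdot + e)$ for $|e| \leq 1$. By \eqref{Carleman}, $Q^+(H, H)(v + e) = Q^+(H_e, H_e)(v)$. Also, $H_e \leq C W^{1/2}$. Let $k'$ be the kernel $\bar{k}$ formed with $W^{1/2}$ in place of $W$. Then
\[
|Q^+(H, H)(v + e) - Q^+(H, H)(v)| \leq C \int_{\R^3} k'(v, u) \frac{|H_e(u) - H(u)|}{W(u)^{1/2}}\,du.
\]
The function $k'(v, \cdot)$ is integrable by \eqref{k:row}. The quotient is bounded and tends to zero locally in measure as $e \to 0$. This proves continuity.

The set $U := \{ Q^+(H, H) > 0 \}$ is therefore open. It is nonempty since $\int Q^+(H, H)\,dv = \int H \nu_H\,dv > 0$, and by assumption $H > 0$ a.e.~in $U$. Suppose that the ball $B(v_0, r)$ lies in $U$, and let $0 < |v - v_0| < \sqrt{2} r$. Write $v_0 - v = \xi + \zeta$ with $\xi \perp \zeta$ and $|\xi| = |\zeta| < r$. Then $v + \xi$ and $v + \zeta$ both lie in $B(v_0, r)$. The integrand in \eqref{Carleman} is thus positive $\lambda$-a.e.~near $(\xi, \zeta)$, and so $v \in U$. Hence $B(v_0, \sqrt{2} r) \subset U$, and iteration gives $U = \R^3$.
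\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vacuum}]
Along almost every characteristic segment, $F$ is Lipschitz continuous with derivative $Q^+(F, F) - \nu_F F$. The derivative of a Lipschitz function vanishes a.e.~on its zero set. Hence $Q^+(F, F) = 0$ a.e.~on $\{ F = 0 \}$. By Lemma \ref{lem:spreading}, the measurable function
\[
m(x) := \min_{2 \leq |v| \leq 3} Q^+(F, F)(x, v)
\]
is positive at almost every $x$ for which $F(x, \cdot)$ is not zero a.e.

For $2 \leq |v| \leq 3$, both $\nu_F$ and $\tau_-$ are bounded, and so
\[
F(x, v) \geq c \int_0^{\tau_-(x, v)} m(x - tv)\,dt.
\]
Let $V(x) := \{ y \mid [x, y] \subset \Om \}$. The change of variables of Section \ref{sec:compact} gives, for a.e.~$x$,
\begin{equation} \label{density}
\int_{2 \leq |v| \leq 3} F(x, v)\,dv \geq c \int_{V(x)} \frac{m(y)}{|x - y|^2}\,dy \geq \frac{c}{d^2} \int_{V(x)} m(y)\,dy.
\end{equation}
Consequently, in each ball contained in $\Om$, either $m = 0$ a.e.~or $m > 0$ a.e. Since $\Om$ is connected and $F \not\equiv 0$, we have $m > 0$ a.e.~in $\Om$.

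A bounded Lipschitz domain satisfies a uniform interior cone condition, so $|V(x)| \geq c_1 > 0$ for all $x \in \Om$. Choose $\epsilon > 0$ with $|\{ m < \epsilon \}| \leq c_1/2$. Then the last integral in \eqref{density} is at least $\epsilon c_1/2$. The lemma follows, since $1 \leq |v - u| \leq 4$ for $|v| \leq 1$ and $2 \leq |u| \leq 3$.
\end{proof}

\section{$H^s_x$ regularity} \label{sec:regularity}

We now prove Lemma \ref{lem:upper}. Let $f$ be an admissible solution. If $F \equiv 0$, then $f$ does not depend on $x$ and there is nothing to prove. Otherwise $F$ is a background by Lemmas \ref{lem:existence} and \ref{lem:vacuum}, and we form $E$, $S_h$, $K_h$ and $T_h$ with it.

Subtracting the equations for $F^h$ and $F$, and using $\Delta_h F = W \Delta_h g$, we obtain the exact linear equation
\[
v \cdot \nabla_x \Delta_h g + \nu_F \Delta_h g = K_h \Delta_h g \quad \mbox{in } \Om_h \times \R^3.
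\]
Let $\tilde{g}_0(x, v) := g_0(q(x, v), v)$, and let $\cQ$ be as in \eqref{def:Q}. By \eqref{IE}, the limit of $\Delta_h g(x - tv, v)$ as $t \uparrow \tau_h(x, v)$ equals $\Delta_h \tilde{g}_0(x, v) + I_h(x, v)$, where
\begin{equation} \label{def:I}
I_h(x, v) := \int_{\tau_h(x, v)}^{\tau_-(x + h, v)} \cQ(x + h - tv, v)\,dt - \int_{\tau_h(x, v)}^{\tau_-(x, v)} \cQ(x - tv, v)\,dt.
\end{equation}
With $E_h(x, v) := E(x, v, \tau_h(x, v)) \in (0, 1]$, integration along characteristics therefore yields
\begin{equation} \label{identity}
(I - T_h) \Delta_h g = E_h \left( \Delta_h \tilde{g}_0 + I_h \right).
\end{equation}

One of the two intervals in \eqref{def:I} is trivial. The other has length
\[
|\Delta_h \tau_-(x, v)| = |v|^{-1} |\Delta_h \tau_-(x, \hat{v})|, \quad \hat{v} := v/|v|,
\]
and the integral over it is a difference of two values of $g$ on a characteristic. Also, $|\cQ| \leq C \| g \|_\infty (1 + \| g \|_\infty) \br{v}$ by \eqref{k:row} and \eqref{bilinear}. Thus, almost everywhere,
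\begin{equation} \label{est:I}
|I_h(x, v)| \leq C \| g \|_\infty (1 + \| g \|_\infty) \min \left\{ 1, \frac{\br{v}}{|v|} |\Delta_h \tau_-(x, \hat{v})| \right\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
We may assume $|h| \leq d$. Both $(q(x, v), v)$ and $(q(x + h, v), v)$ belong to $\Gamma^-$, and
\[
|q(x + h, v) - q(x, v)| \leq |h| + |\Delta_h \tau_-(x, \hat{v})| \leq 2d.
\]
Since $\sigma \leq s_1$, it follows that
\[
|\Delta_h \tilde{g}_0(x, v)| \leq C \| f_0 \|_{\cB^{s_1}_{\al, \be}(\Gamma^-)} \left( |h|^\sigma + |\Delta_h \tau_-(x, \hat{v})|^\sigma \right).
\]
In \eqref{est:I} we use $\min \{ 1, t \} \leq t^\sigma$. The function $(\br{v}/|v|)^{p \sigma} \br{v}^{-\kappa}$ is integrable on $\R^3$, because $p \sigma < 3 < \kappa$. Polar coordinates in $v$ then give
\begin{equation} \label{est:boundary}
\| \Delta_h \tilde{g}_0 + I_h \|_p \leq C \left( \| f_0 \|_{\cB^{s_1}_{\al, \be}(\Gamma^-)} + \| g \|_\infty + \| g \|_\infty^2 \right) \left( |h|^\sigma + D_{p \sigma}(h)^{\frac1p} \right).
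\end{equation}
The first assertion follows from \eqref{identity}, \eqref{est:boundary} and Proposition \ref{prop:key} with $\Phi = g$.

To obtain a uniform constant for the small solution, we use the fixed background $M$ instead, and mark the corresponding objects with a superscript $M$. Taking differences in $v \cdot \nabla_x g = \cQ$ and using \eqref{def:Q}, we get
\[
(I - T_h^M) \Delta_h g = E_h^M \left( \Delta_h \tilde{g}_0 + I_h \right) + S_h^M \left( \cN(g^h, \Delta_h g) + \cN(\Delta_h g, g) \right),
\]
where $g^h(x, v) := g(x + h, v)$. By \eqref{bilinear}, \eqref{est:SK} and Proposition \ref{prop:key},
\[
\| \Delta_h g \|_p \leq C \left( \| \Delta_h \tilde{g}_0 + I_h \|_p + |h| \| g \|_\infty \right) + C \| g \|_\infty \| \Delta_h g \|_p,
\]
and now $C$ is independent of $f_0$, $\sigma$ and $s_1$. Recall that $\| g \|_\infty \leq C_1 \| f_0 \|_{L^\infty_{\al, \be}(\Gamma^-)}$. If this is small enough, the last term is absorbed by the left hand side, and \eqref{est:boundary} gives the second assertion.
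\end{proof}

\section{Geometric estimates} \label{sec:geometry}

In this section we prove Lemma \ref{lem:geometry}, together with the lower bounds for $D_p$ needed in Section \ref{sec:optimal}.

\subsection{Convex domains}

Let $\Om$ be convex, $x \in \Om$ and $\omega \in S^2$. Let $n$ be the outward unit normal of a supporting plane at $q(x, \omega)$, and put $N(x, \omega) := -n \cdot \omega > 0$. For $x + h \in \Om$, the backward ray from $x + h$ leaves $\Om$ no later than it meets this plane. Hence
\begin{equation} \label{supergradient}
\tau_-(x + h, \omega) \leq \tau_-(x, \omega) - \frac{n \cdot h}{N(x, \omega)};
\end{equation}
compare \cite[Proposition 6.2]{CHK}. Thus $\tau_-(\cdot, \omega)$ has a supergradient at every point of $\Om$. It is therefore concave and locally Lipschitz, and $|\nabla_x \tau_-| = 1/N$ a.e.

The normal is unique at almost every boundary point. The area formula for the map $(z, t) \mapsto z + t \omega$ gives, for measurable $\psi \geq 0$,
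\begin{equation} \label{area}
\int_{S^2} \int_\Om \psi(N(x, \omega))\,dx d\omega = \int_{\p \Om} \int_{n \cdot \omega < 0} \psi(|n \cdot \omega|)\, \tau_+(z, \omega) |n \cdot \omega|\,d\omega d\sigma_z.
\end{equation}
In particular,
\begin{equation} \label{G_gradient}
\cG_p(\Om) = \int_{S^2} \int_\Om |\nabla_x \tau_-(x, \omega)|^p\,dx d\omega.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:geometry} for convex domains]
By \eqref{supergradient}, $|\Delta_h \tau_-(x, \omega)|$ is bounded by $|h|/N(x, \omega)$ or by $|h|/N(x + h, \omega)$, according to its sign. It is also bounded by $d$. Using \eqref{area} and $\tau_+ \leq d$, we get
\[
D_r(h) \leq 2 \int_{S^2} \int_\Om \min \left\{ d, \frac{|h|}{N} \right\}^r dx d\omega \leq 4 \pi d\, |\p \Om| \int_0^1 \min \left\{ d, \frac{|h|}{t} \right\}^r t\,dt.
\]
Splitting the last integral at $t = |h|/d$ gives the three stated bounds.
\end{proof}

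\begin{proposition} \label{prop:G}
Let $\Om$ be convex and $1 < p < \infty$.
\begin{enumerate}
\item $\cG_p(\Om) < \infty$ if and only if $D_p(h) \leq C |h|^p$ for all $h$.
\item $\cG_p(\Om) < \infty$ for $p < 2$, and $\cG_p(\Om) = \infty$ for $p \geq 3$.
\item If $\p \Om$ contains a planar disc, then for small $h$ normal to it, we have $D_2(h) \geq c |h|^2 \log (2 + |h|^{-1})$, and $D_p(h) \geq c |h|^2$ for $p > 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{G_gradient} and integration along the segments $[x, x + h] \subset \Om$, we have $D_p(h) \leq \cG_p(\Om) |h|^p$. The converse follows from Fatou's lemma applied to difference quotients in the coordinate directions.

(2) The first claim follows from $\tau_+ \leq d$. By Alexandrov's theorem \cite[Section 6.4]{EG}, a convex function has a second order Taylor expansion almost everywhere. Hence almost every $z \in \p \Om$ lies on the boundary of a ball contained in $\Om$, say of radius $r(z) > 0$. At such a point $\tau_+(z, \omega) \geq 2 r(z) |n(z) \cdot \omega|$, so the inner integral in $\cG_p(\Om)$ diverges for $p \geq 3$.

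(3) In suitable coordinates, $\Om \cap B(0, 4r) = \{ x_3 > 0 \} \cap B(0, 4r)$ for some $r > 0$. Since $D_p(-h) = D_p(h)$, we may take $h = (0, 0, |h|)$. Suppose that $|h|/r < \omega_3 < 1$, $x_1^2 + x_2^2 < r^2$ and $0 < x_3 < r \omega_3$. Then the backward rays from $x$ and $x + h$ both leave $\Om$ through the flat part, and $\Delta_h \tau_-(x, \omega) = |h|/\omega_3$. Therefore
\[
D_p(h) \geq 2 \pi^2 r^3 |h|^p \int_{|h|/r}^1 t^{1 - p}\,dt,
\]
which gives both bounds.
\end{proof}

\begin{remark} \label{rem:examples}
We illustrate the condition $\cG_p(\Om) < \infty$.

(a) If $\p \Om$ is $C^2$ with positive Gaussian curvature, then $\tau_+(z, \omega) \leq C |n(z) \cdot \omega|$ by \cite[Proposition 5.9]{CCHS}. Hence $\cG_p(\Om) < \infty$ for all $p < 3$. Theorem \ref{thm:endpoint} thus extends the spatial $W^{1,p}$ regularity of \cite{CHKFred} to soft potentials and to large solutions.

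(b) Let $\Om = B(0, 1) + [-e_3, e_3]$, a cylinder with two hemispherical caps. Given $z \in \p \Om$ with normal $n$, take a unit vector $e$ orthogonal to $n$ and $e_3$. The projection of $\Om$ onto the plane spanned by $n$ and $e$ lies in the disc of radius $1 + |n_3|$ about the origin, and $z$ projects to $(1 + |n_3|) n$. Write $n \cdot \omega = -t$ and $e \cdot \omega = \sqrt{1 - t^2} \sin \phi$. Then
\[
\tau_+(z, \omega) \leq \frac{4t}{t^2 + (e \cdot \omega)^2} \leq \frac{4t}{\sin^2 \phi}.
\]
Together with $\tau_+ \leq d$, this gives $\int_0^{2\pi} \tau_+\,d\phi \leq C \sqrt{t}$. Hence $\cG_p(\Om) < \infty$ for $p < 5/2$, although $\Om$ is not strictly convex.

(c) If convex domains $\Om_j$ converge to $\Om$ in the Hausdorff metric, their exit times converge pointwise in $\Om$. By concavity, the gradients converge a.e. By \eqref{G_gradient} and Fatou's lemma, $\cG_2$ is lower semicontinuous. It is infinite on polytopes by Proposition \ref{prop:G}, so $\{ \cG_2 = \infty \}$ is a dense $G_\delta$ set. Strictly convex $C^1$ bodies also form a residual set \cite{Klee}. By Baire's theorem, $\cG_2(\Om) = \infty$ for some strictly convex $C^1$ domains, and indeed for a generic one.
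\end{remark}

\subsection{Nonconvex domains}

\begin{proof}[Proof of Lemma \ref{lem:geometry} for Lipschitz domains]
By H\"older's inequality, it suffices to treat $r = 1$, and we may assume that $|h|$ is small. Cover $\p \Om$ by finitely many Lipschitz charts, and let $w_1, \dots, w_J$ be their outward vertical unit vectors. There are $\Lambda, r_0 > 0$, independent of $h$, with the following property: if $y \in \Om$ and $\dist(y, \p \Om) \leq |h|$, then for some $j$ we have $y + s w_j \notin \Om$ for all $s \in [\Lambda |h|, r_0]$.

Fix $\omega \in S^2$, and let
\[
A_t := \{ x \in \Om \mid \tau_-(x, \omega) > t \} = \{ x \mid [x - t \omega, x] \subset \Om \}.
\]
Suppose that $x \in A_t$ and $x + h \notin A_t$. Then some point of $[x - t \omega, x]$ is within distance $|h|$ of $\p \Om$. Hence $x$ belongs to one of the Borel sets
\[
A_{t, j} := \{ x \in A_t \mid x + s w_j \notin A_t \mbox{ for all } s \in [\Lambda |h|, r_0] \}.
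\]
On a line parallel to $w_j$, two points of $A_{t, j}$ at distance at most $r_0$ are in fact at distance less than $\Lambda |h|$. Every interval of length $r_0$ on such a line thus meets $A_{t, j}$ in measure at most $\Lambda |h|$. By Fubini's theorem, $|A_{t, j}| \leq C |h|$ uniformly in $t$ and $\omega$. The same argument applies to $-h$. Since
\[
|\Delta_h \tau_-(x, \omega)| = \int_0^d |\mathbf{1}_{A_t}(x + h) - \mathbf{1}_{A_t}(x)|\,dt \quad (x \in \Om_h),
\]
we conclude that $D_1(h) \leq C |h|$.
\end{proof}

\begin{proposition} \label{prop:nonconvex}
If $\Om$ is not convex, then $D_2(h) \geq c |h|$ for all small $h$ in some nonempty open cone.
\end{proposition}

\begin{proof}
We first claim that there are points $x_0, x_1, x_2$ with
\[
[x_0, x_1] \cup [x_0, x_2] \subset \Om, \quad [x_1, x_2] \not\subset \overline{\Om}.
\]
Suppose not. Whenever the first condition holds, it holds for all small translates of the three points. Then $[x_1, x_2]$ lies in the interior of $\overline{\Om}$, which is $\Om$. Every polygonal path in $\Om$ could thus be shortened to a segment in $\Om$, and $\Om$ would be convex. This proves the claim.

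We may assume $x_0 = 0$. Let $\ell := |x_2 - x_1|$ and $\omega_0 := (x_2 - x_1)/\ell$. Choose $r > 0$ so that the $3r$-neighborhood of $[0, x_1] \cup [0, x_2]$ lies in $\Om$. Let $0 < \eta < r/(2 + \ell)$, and suppose that
\[
|\omega - \omega_0| < \eta, \quad 0 \leq t \leq 1, \quad |x - t x_2| < 2 \eta.
\]
Then $x \in \Om$, and $x - t \ell \omega$ is within distance $r$ of $t x_1$. The ball $B(x - t \ell \omega, 2r)$ therefore lies in $\Om$ and cannot contain $q(x, \omega)$. This means that
\begin{equation} \label{gap}
|\tau_-(x, \omega) - t \ell| \geq 2r.
\end{equation}
For $t = 0$, the number $\tau_-(x, \omega) - t \ell$ is positive. For $t = 1$, it is negative if $\eta$ is small enough, because $[x - \ell \omega, x]$ then meets the complement of $\overline{\Om}$.

For every small $h$ in a narrow open cone around $x_2$, the integer $n := \lfloor |x_2|/|h| \rfloor$ satisfies $|nh - x_2| < \eta$ and $n \geq \ell/r$. For $|y| < \eta$, we apply \eqref{gap} with $x = y + jh$ and $t = j/n$, where $j = 0, \dots, n$. The sign changes between two consecutive values of $j$, and there $|\Delta_h \tau_-| \geq 4r - \ell/n \geq r$. Hence
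\[
\sum_{j = 0}^{n - 1} |\Delta_h \tau_-(y + jh, \omega)|^2 \geq r^2.
\]
Integration over $|y| < \eta$ and $|\omega - \omega_0| < \eta$ gives $n D_2(h) \geq c$. Since $n \leq |x_2|/|h|$, the proposition follows.
\end{proof}

\section{The endpoint and optimality} \label{sec:optimal}

To prove Lemma \ref{lem:lower}, we concentrate the data on a thin shell of velocities. On that shell the loss term dominates, so the solution decreases strictly along every characteristic and records the exit time.

\begin{proof}[Proof of Lemma \ref{lem:lower}]
For $0 < \eta < 1/2$, let $\Sigma := \{ 1 \leq |v| \leq 1 + \eta \}$. Take a smooth function $0 \leq \phi \leq 1$ which equals $1$ on $\Sigma$ and is supported in $\{ 1 - \eta \leq |v| \leq 1 + 2 \eta \}$. We set $\varphi := e^{-\al |v|^2} \br{v}^{-\be} \phi$, so that $g_0 = \delta \phi$. For every $R$,
\[
\vartheta(\eta) := \| \br{v}^{-1} \bar{K} \phi \|_\infty \leq \epsilon_R + C R \eta.
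\]
Hence $\vartheta(\eta) \to 0$ as $\eta \to 0$.

We use the operators of Section \ref{sec:existence} and write $g = \delta J \phi + g_1$. By \eqref{IE_g},
\[
(I - T) g_1 = \delta\, T J \phi + S \cN(g, g).
\]
Since $0 \leq J \phi \leq \phi$ and $\| g \|_\infty \leq C_1 \delta$, Lemma \ref{lem:inverse} gives $\| g_1 \|_\infty \leq C \delta (\vartheta(\eta) + \delta)$. On $\Om \times \Sigma$, we have $\nu_M J \phi \geq \nu_M e^{-\nu_M d} \geq 2 c_1$, where $c_1 > 0$ does not depend on $\eta$. By \eqref{def:Q},
\[
\cQ \leq -2 c_1 \delta + C \delta (\vartheta(\eta) + \delta) \leq -c_1 \delta \quad \mbox{a.e.~in } \Om \times \Sigma,
\]
provided that we fix $\eta$ small and then take $\delta$ small.

Now we apply \eqref{identity} with the background $F$. Since the data do not depend on $z$, we have $\Delta_h \tilde{g}_0 = 0$. On $\Om_h \times \Sigma$, we have $E_h \geq c$, and \eqref{def:I} gives
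\[
|I_h(x, v)| \geq c_1 \delta |\Delta_h \tau_-(x, v)| \geq \frac{c_1 \delta}{2} |\Delta_h \tau_-(x, \hat{v})|.
\]
Therefore, by \eqref{est:T},
\[
c\, \delta\, D_p(h)^{\frac1p} \leq \| E_h I_h \|_p = \| (I - T_h) \Delta_h g \|_p \leq C \| \Delta_h g \|_p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Since $\Om$ is convex and $1 < p < \infty$, the difference quotient characterization of Sobolev spaces shows that $\nabla_x g \in \cL^p$ if and only if $\| \Delta_h g \|_p \leq C |h|$ for all $h$.

If $\cG_p(\Om) < \infty$, then $p < 3$ and $D_p(h) \leq C |h|^p$ by Proposition \ref{prop:G}. Lemma \ref{lem:upper} with $\sigma = s_1 = 1$ gives (1).

If $\cG_p(\Om) = \infty$, then $D_p(h)/|h|^p$ is unbounded by the same proposition. For the solutions of Lemma \ref{lem:lower}, $\| \Delta_h g \|_p/|h|$ is then unbounded as well. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
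Statement (2) follows from Lemma \ref{lem:lower} and Proposition \ref{prop:G} (3). For (3), Lemma \ref{lem:lower} and Proposition \ref{prop:nonconvex} give $\| \Delta_h f \|_{L^2_{\al, \ga/2}(\Om_h \times \R^3)}^2 \geq c \delta^2 |h|$ for small $h$ in an open cone. The integral in \eqref{def:X} therefore diverges for $s = 1/2$.

For (1), we use the Weierstrass function
\[
\Psi(t) := \sum_{j = 0}^\infty 2^{-j s_1} \left( 1 + \cos (2^j t) \right).
\]
It is nonnegative, bounded and H\"older continuous of order $s_1$. It does not belong to $H^{s_1}(I)$ for any interval $I$. Indeed, $\Psi(t) - 2^{-j s_1} \Psi(2^j t)$ is smooth, so $\Psi \in H^{s_1}(I)$ would imply $\Psi \in H^{s_1}(2^j I)$ for all $j$, and hence $\Psi \in H^{s_1}(\R/2\pi \mathbb{Z})$. This is impossible, since its Fourier coefficients satisfy $\sum_k |k|^{2 s_1} |\hat{\Psi}(k)|^2 = \infty$.

Let $0 \leq \phi \in C_c^\infty(\R^3)$ be nonzero and supported in a small ball away from the origin. On that ball, choose a smooth unit vector field $e(v)$ with $e(v) \cdot v = 0$. For small $\delta > 0$, set
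\[
g_0(z, v) := \delta \phi(v) \Psi(z \cdot e(v)).
\]
Then $\| f_0 \|_{\cB^{s_1}_{\al, \be}(\Gamma^-)} \leq C \delta$ and $\tilde{g}_0(x, v) = \delta \phi(v) \Psi(x \cdot e(v))$. On the support of $\phi$, we have $E_h \geq c$, and $|I_h| \leq C |\Delta_h \tau_-(x, \hat{v})|$ by \eqref{est:I}. With $p = 2$ and $\mu = \ga/2$, \eqref{identity} and \eqref{est:T} give
\[
\| \Delta_h \tilde{g}_0 \|_2^2 \leq C \left( \| \Delta_h g \|_2^2 + D_2(h) \right).
\]
By Lemma \ref{lem:geometry}, $|h|^{-3 - 2 s_1} D_2(h)$ is integrable, as $s_1 < 1$. If $f$ belonged to $X^{s_1}_{\al, \be, \ga}$, then $x \mapsto \Psi(x \cdot e)$ would therefore belong to $H^{s_1}(\Om)$ for some unit vector $e$. Restrict the Slobodeckij seminorm to a cube in $\Om$ with an edge parallel to $e$, and integrate out the transversal variables. This gives $\Psi \in H^{s_1}(I)$ for some interval $I$, a contradiction.
\end{proof}

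\end{document}
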